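\documentclass[reqno]{article}
\usepackage{amsmath, amsfonts, amssymb}
\numberwithin{equation}{section}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\grd}{\nabla}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cuv}{\mathring{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\Dirac}{\mathcal{D}}
\newcommand{\s}{\sigma}
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\par\medskip}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\Rk}{\noindent{\bf Remark} }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title{On the Stability of Einstein Metrics\\
with Parallel Spin$^c$ Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using Stokes' theorem we give a short proof of the theorem of Dai, Wang
and Wei that compact Einstein manifolds with nonpositive scalar curvature
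and a nonzero parallel spin$^c$ spinor are stable. The proof needs no
Dirac operator, no classification and no complex geometry, and it treats
the Ricci flat and K\"ahler-Einstein cases together. It also applies when
the Ricci curvature is merely nonpositive and the spinor exists only on
the universal cover.
\end{abstract}

\section{Introduction}

On a compact manifold, Einstein metrics are the critical points of the
total scalar curvature among metrics of fixed volume, and it is natural to
ask for the sign of the second variation. Once conformal changes and
diffeomorphisms are set aside, this is a question about the quadratic form
\begin{equation}\label{Q}
Q(h)=\int_M\lp\grd^*\grd h-2\cuv h,h\rp
\end{equation}
on symmetric two-tensors \cite{Besse}. As in \cite{dww2}, the metric is
called stable if $Q(h)\ge0$ whenever $h$ is trace-free and
divergence-free. (Many authors say semistable.) The operator in (\ref{Q})
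differs by Ricci terms from the Lichnerowicz Laplacian
\begin{equation}\label{lich}
\mathcal L_gh=\grd^*\grd h-2\cuv h+\Ric\circ h+h\circ\Ric.
\end{equation}

Dai, Wang and Wei proved stability for metrics with a parallel spinor in
\cite{dww1}, and extended this to the spin$^c$ setting in
\cite[Theorem 1.1]{dww2}. The purpose of this paper is to give a simpler
proof of the latter result.

\begin{theo}[Dai-Wang-Wei]\label{main}
Let $(M,g)$ be a compact manifold with $\Ric=cg$, $c\le0$, which carries a
nonzero parallel spin$^c$ spinor. Then $Q(h)\ge0$ for every symmetric
two-tensor $h$. In particular, $g$ is stable.
\end{theo}

The constant function $1$ is a parallel spinor for the canonical spin$^c$
structure of a K\"ahler manifold, so the theorem contains

\begin{coro}\label{KE}
Every K\"ahler-Einstein metric with $c\le0$ on a compact manifold is
stable.
\end{coro}

The proof in \cite{dww2} has three stages. Symmetric tensors are embedded
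in spinor-valued one-forms and the square of the twisted Dirac operator is
computed, generalizing a formula of M.~Wang \cite{Wa}. Moroianu's
classification of simply connected manifolds with a parallel spin$^c$
spinor \cite{mo} is then invoked to pass to the K\"ahler case. Finally the
remaining curvature terms are evaluated in the K\"ahler model of the spinor
bundle. Corollary \ref{KE} can also be read off from two Weitzenb\"ock
formulas of Koiso \cite{ko83}, one for Hermitian and one for
skew-Hermitian tensors. The closest recent work is that of Artacho
\cite{ar1,ar2}, who carries out the Dirac operator computation for parallel
spin$^r$ spinors. For pure spinors with $r\ge3$, under some restrictions on
$r$ and the dimension, he obtains stability by a Cauchy-Schwarz estimate of
the same kind as the one that ends our proof. See \cite{ss} for a survey.

Our argument dispenses with all three stages. The classical formula for the
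exterior derivative $d^\grd h$, used by Koiso in \cite{ko78}, contains
$\lp\cuv h,h\rp$ once, whereas $Q$ contains it twice. We obtain the second
copy by pairing the exact form $d(h\wedge d^\grd h)$ with a parallel
four-form. The spinor serves to supply a four-form for which the other
terms have the right sign, and the only Clifford computation required is
that of the square of a two-form.

This use of a four-form is borrowed from gauge theory, where it shows that
instantons minimize the Yang-Mills energy \cite{cdfn,tian}; for four-forms
built from spinors see \cite{hn}. Modifying a quadratic form on $\Lambda^2$
by a four-form is Thorpe's trick \cite{th}, which Wink \cite{wink} has
recently brought into the Bochner technique in another way. A general
theory of Weitzenb\"ock formulas for reduced holonomy is given in
\cite{sw}. The identity we reach is equivalent to the integrated Bochner
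formula of \cite{dww2}. Our contribution is its derivation, together with
the direct treatment of its curvature term for an arbitrary parallel
spin$^c$ spinor.

With a few more lines the same argument gives

\begin{theo}\label{cover}
Let $(M,g)$ be a compact manifold with $\Ric\le0$ whose universal cover
carries a nonzero parallel spin$^c$ spinor. Then $Q(h)\ge0$ for every
symmetric two-tensor $h$.
\end{theo}

Section 2 contains the whole proof of Theorem \ref{main}. In Section 3 we
drop the Einstein condition, recover the K\"ahler estimates of \cite{dww2}
with their equality cases, and prove Theorem \ref{cover}. The nonlinear
applications in \cite{dww2}, which combine these estimates with deformation
theory, are not revisited here.

\section{Parallel four-forms and an integral formula}

Manifolds are connected and without boundary. We use a local orthonormal
frame $\{e_i\}$, identify vectors with one-forms, and sum over repeated
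indices. The forms $e_{i_1}\wedge\dots\wedge e_{i_p}$, $i_1<\dots<i_p$, are
orthonormal. Two-tensors are multiplied as matrices, and
$\lp s,t\rp=s_{ij}t_{ij}$. Our curvature conventions are
$R_{XY}=\grd_{[X,Y]}-[\grd_X,\grd_Y]$ and
$R_{ijkl}=\lp R_{e_ie_j}e_k,e_l\rp$, and we put
\[
\Ric_{ik}=R_{ijkj},\qquad (\cuv t)_{ik}=R_{ijkl}t_{jl},\qquad
\cR_{ab}=\tfrac12R_{abkl}\,e_k\wedge e_l.
\]
For any two-tensor $t$, symmetric or not, the Ricci identity and its
contraction read
\begin{align}
(\grd_j\grd_i-\grd_i\grd_j)t_{pq}&=R_{ijlp}t_{lq}+R_{ijlq}t_{pl},
\label{ricci}\\
(\grd_j\grd_i-\grd_i\grd_j)t_{jq}&=(\Ric\circ t-\cuv t)_{iq}.
\label{contr}
\end{align}

We regard a symmetric tensor $h$ as a vector-valued one-form. The
components of $h$, of $d^\grd h$ and of the divergence are
\[
h_a=h_{pa}e_p,\qquad \theta_a=\grd_ih_{pa}\,e_i\wedge e_p,\qquad
(\delta h)_a=-\grd_ph_{pa}.
\]
A four-form $\Omega$ defines a symmetric bilinear form on two-forms by
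\begin{equation}\label{P}
P(\alpha,\beta)=\lp\alpha,\beta\rp-\lp\alpha\wedge\beta,\Omega\rp.
\end{equation}

\begin{lem}\label{stokes}
If $M$ is compact and $\Omega$ is parallel, then for every symmetric $h$
\begin{equation}\label{key}
Q(h)=\int_M\Big[P(\theta_a,\theta_a)+|\delta h|^2
-\lp\Ric\circ h,h\rp-P(\cR_{ab},h_a\wedge h_b)\Big].
\end{equation}
\end{lem}

\Pf We have
$\lp\theta_a,\theta_a\rp=|\grd h|^2-\grd_ih_{ja}\grd_jh_{ia}$. Integrating
the last term by parts twice and using (\ref{contr}) gives the classical
formula
\begin{equation}\label{koiso}
\int_M\lp\theta_a,\theta_a\rp=\int_M\Big[|\grd h|^2-|\delta h|^2
+\lp\Ric\circ h,h\rp-\lp\cuv h,h\rp\Big].
\end{equation}
The three-form $h_a\wedge\theta_a$ does not depend on the frame, and
\begin{align*}
d(h_a\wedge\theta_a)
&=\theta_a\wedge\theta_a
-h_a\wedge\big(\grd_j\grd_ih_{pa}\,e_j\wedge e_i\wedge e_p\big)\\
&=\theta_a\wedge\theta_a-\cR_{ab}\wedge h_a\wedge h_b.
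\end{align*}
Here we used (\ref{ricci}), whose first term drops out by the first Bianchi
identity. Since $\Omega$ is coclosed, it is $L^2$-orthogonal to this exact
form. By (\ref{P}) and the equality
$\lp\cR_{ab},h_a\wedge h_b\rp=\lp\cuv h,h\rp$, this says that
\begin{equation}\label{second}
\int_M\Big[\lp\theta_a,\theta_a\rp-P(\theta_a,\theta_a)\Big]
=\int_M\Big[\lp\cuv h,h\rp-P(\cR_{ab},h_a\wedge h_b)\Big].
\end{equation}
Substituting (\ref{koiso}) into (\ref{second}) gives (\ref{key}). \qed

We now bring in the spinor, recalling what we need from
\cite[Chapter II and Appendix D]{LM}. The spin$^c$ spinor bundle $\Sr^c$
has a parallel Hermitian product, which we take to be linear in the first
argument, and a parallel Clifford multiplication. The $e_i$ act as
skew-Hermitian maps with $e_ie_j+e_je_i=-2\delta_{ij}$, and for distinct
indices $e_{i_1}\wedge\dots\wedge e_{i_p}$ acts as $e_{i_1}\cdots e_{i_p}$.
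Hence two-forms act as skew-Hermitian maps and four-forms as Hermitian
maps. The curvature of $\Sr^c$ in the directions $e_a,e_b$ is Clifford
multiplication by $\frac12\cR_{ab}$, plus a scalar coming from the
auxiliary line bundle.

Let $\s$ be a parallel spin$^c$ spinor, scaled so that $|\s|=1$. It defines
a real parallel two-form $\omega$ and a real parallel four-form $\Omega$ by
\[
\lp\alpha\cdot\s,\s\rp=\sqrt{-1}\,\lp\alpha,\omega\rp
\quad(\alpha\in\Lambda^2),\qquad
\lp\eta\cdot\s,\s\rp=\lp\eta,\Omega\rp\quad(\eta\in\Lambda^4).
\]
Let $A$ be the skew-symmetric matrix $A_{ab}=\omega(e_a,e_b)$. The next
lemma is local and does not require compactness.

\begin{lem}\label{spinor}
For this choice of $\Omega$, and all two-forms $\alpha,\beta$:
\begin{enumerate}
\item $P(\alpha,\alpha)=|\alpha\cdot\s|^2$;
\item $A$ has operator norm at most $1$;
\item $P(\cR_{ab},\beta)=(\Ric\circ A)_{ab}\,\lp\beta,\omega\rp$.
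\end{enumerate}
\end{lem}

\Pf 1. The monomials $e_ie_j$, $i<j$, have square $-1$. Two of them
anticommute if they share exactly one index, and commute if they share
none. So $\alpha\cdot\alpha=\alpha\wedge\alpha-|\alpha|^2$, and
$|\alpha\cdot\s|^2=-\lp\alpha\cdot\alpha\cdot\s,\s\rp=P(\alpha,\alpha)$.

2. For orthonormal $X,Y$ we have
$|\omega(X,Y)|=|\lp X\cdot Y\cdot\s,\s\rp|\le1$. Since $\omega$ is skew,
it follows that $|\omega(X,Y)|\le|X||Y|$ for all $X,Y$.

3. The curvature of $\Sr^c$ annihilates $\s$, so $\cR_{ab}\cdot\s$ is a
multiple of $\s$. By the definition of $\omega$, the multiple is
$\sqrt{-1}\lp\cR_{ab},\omega\rp$. Polarizing part 1, we get
\[
P(\cR_{ab},\beta)={\rm Re}\,\lp\cR_{ab}\cdot\s,\beta\cdot\s\rp
=\lp\cR_{ab},\omega\rp\lp\beta,\omega\rp.
\]
Finally, by the first Bianchi identity and by (\ref{contr}) applied to the
parallel tensor $A$,
\[
\lp\cR_{ab},\omega\rp=\tfrac12R_{abkl}A_{kl}=R_{akbl}A_{kl}
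=(\Ric\circ A)_{ab}.
\]
\qed

\noindent{\bf Proof of Theorem \ref{main}:} Since
$\lp h_a\wedge h_b,\omega\rp=(hAh)_{ab}$, part 3 of Lemma \ref{spinor}
gives $P(\cR_{ab},h_a\wedge h_b)=c\lp A,hAh\rp=c\lp hA,Ah\rp$. By part 1,
formula (\ref{key}) becomes
\begin{equation}\label{final}
Q(h)=\int_M\Big[\sum_a|\theta_a\cdot\s|^2+|\delta h|^2
-c\big(|h|^2+\lp hA,Ah\rp\big)\Big].
\end{equation}
By part 2, $|hA|\le|h|$ and $|Ah|\le|h|$, so $|h|^2+\lp hA,Ah\rp\ge0$ by
the Cauchy-Schwarz inequality. As $c\le0$, the integrand is nonnegative.
\qed

\section{Ricci curvature of one sign and K\"ahler metrics}

We keep the notation of Section 2, but no longer assume that $g$ is
Einstein. Put
\[
E(h)=\int_M\Big[\sum_a|\theta_a\cdot\s|^2+|\delta h|^2\Big]\ge0.
\]

\begin{theo}\label{sign}
Let $(M,g)$ be compact with a parallel spin$^c$ spinor $\s$ of unit length,
and let $h$ be a symmetric two-tensor.
\begin{enumerate}
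\item If $\Ric\le0$ and $N=\sqrt{-\Ric}$, then
\[ Q(h)\ge E(h)+\frac12\int_M|N(Ah+hA)|^2. \]
\item If $\Ric\ge0$ and $N=\sqrt{\Ric}$, then
\[ \int_M\lp\mathcal L_gh,h\rp\ge E(h)+\frac12\int_M|N(Ah-hA)|^2. \]
\end{enumerate}
If $A$ is orthogonal, these inequalities are equalities.
\end{theo}

\Pf Write $\Ric=\epsilon N^2$ with $\epsilon=\pm1$. By part 3 of Lemma
\ref{spinor} and its proof, $(\Ric\circ A)_{ab}=\lp\cR_{ab},\omega\rp$ is
skew in $a,b$. Hence $A$ commutes with $\Ric$, and so with $N$. Setting
$k=Nh$, we obtain
\begin{equation}\label{terms}
\begin{aligned}
\lp\Ric\circ h,h\rp&=\epsilon|k|^2,\\
P(\cR_{ab},h_a\wedge h_b)&=\epsilon\lp N^2A,hAh\rp=\epsilon\lp Ak,kA\rp.
\end{aligned}
\end{equation}
Therefore (\ref{key}) and (\ref{lich}) give
\begin{align*}
Q(h)&=E(h)-\epsilon\int_M\big(|k|^2+\lp Ak,kA\rp\big),\\
\int_M\lp\mathcal L_gh,h\rp
&=E(h)+\epsilon\int_M\big(|k|^2-\lp Ak,kA\rp\big).
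\end{align*}
Since $|Ak|\le|k|$ and $|kA|\le|k|$, we have
\begin{equation}\label{square}
|k|^2\pm\lp Ak,kA\rp\ge\tfrac12|Ak\pm kA|^2=\tfrac12|N(Ah\pm hA)|^2,
\end{equation}
with equality if $A$ is orthogonal. \qed

On a K\"ahler manifold $(M,g,J)$ with its canonical parallel spinor,
$\omega$ is the K\"ahler form up to sign, so $A=\pm J$ is orthogonal. Thus
$Ah+hA=0$ means that $h(J\cdot,J\cdot)=-h$, and $Ah-hA=0$ means that
$h(J\cdot,J\cdot)=h$. The kernel of a nonnegative symmetric operator is the
zero set of its quadratic form, and we conclude

\begin{coro}\label{kahler}
Let $(M,g,J)$ be a compact K\"ahler manifold.
\begin{enumerate}
\item If $\Ric\le0$, then $Q(h)\ge E(h)$. If $\Ric<0$, then
$\grd^*\grd h-2\cuv h=0$ exactly when $E(h)=0$ and $h$ is skew-Hermitian.
\item If $\Ric\ge0$, then $\int_M\lp\mathcal L_gh,h\rp\ge E(h)$. If
$\Ric>0$, then $\mathcal L_gh=0$ exactly when $E(h)=0$ and $h$ is
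Hermitian.
\end{enumerate}
\end{coro}

\Rk These statements are Theorems 2.4 and 2.5 of \cite{dww2}, which are
phrased in terms of $\Phi(h)=h_a\cdot\s\otimes e_a$ and the twisted Dirac
operator $\Dirac$. Indeed,
\[
\Dirac\Phi(h)=\grd_ih_{pa}\,e_ie_p\cdot\s\otimes e_a
=\big(\theta_a\cdot\s+(\delta h)_a\,\s\big)\otimes e_a
\]
and ${\rm Re}\,\lp\theta_a\cdot\s,\s\rp=0$, so that
$E(h)=\int_M|\Dirac\Phi(h)|^2$.

\medskip

Lemma \ref{stokes} involves only a four-form. To prove Theorem \ref{cover}
it is therefore enough to make a suitable four-form descend from the cover,
whether or not the spinor does.

\medskip

\noindent{\bf Proof of Theorem \ref{cover}:} The parallel four-forms on the
universal cover make up a finite dimensional Euclidean space, on which the
deck group acts orthogonally. Let $\mathcal K$ be the set of those $\Omega$
for which
\begin{equation}\label{cone}
P(\alpha,\alpha)\ge0,\qquad
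\lp\Ric\circ h,h\rp+P(\cR_{ab},h_a\wedge h_b)\le0
\end{equation}
at every point, for all two-forms $\alpha$ and all symmetric $h$. These
inequalities are affine in $\Omega$ and are preserved by isometries, so
$\mathcal K$ is closed, convex and invariant under the deck group. It
contains the four-form of a unit parallel spinor, by Lemma \ref{spinor} and
the pointwise relations (\ref{terms}) and (\ref{square}) with
$\epsilon=-1$. The unique element of least norm in $\mathcal K$ is then
fixed by the deck group, and descends to a parallel four-form on $M$
satisfying (\ref{cone}). Lemma \ref{stokes} now gives $Q(h)\ge0$. \qed

\begin{thebibliography}{CDFN83}

\bibitem[Ar25]{ar1} D. Artacho, {\em On the stability of Einstein metrics
carrying a special twisted spinor}, arXiv:2512.01620.

\bibitem[Ar26]{ar2} D. Artacho, {\em Stability of Einstein 4-manifolds
satisfying a chiral curvature condition}, arXiv:2609.15159.

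\bibitem[Bes87]{Besse} A. L. Besse, {\em Einstein manifolds},
Springer-Verlag, Berlin, 1987.

\bibitem[CDFN83]{cdfn} E. Corrigan, C. Devchand, D. B. Fairlie, J. Nuyts,
{\em First-order equations for gauge fields in spaces of dimension greater
than four}, Nuclear Phys. B 214 (1983), 452--464.

\bibitem[DWW05]{dww1} X. Dai, X. Wang, G. Wei, {\em On the stability of
Riemannian manifold with parallel spinors}, Invent. Math. 161 (2005),
151--176.

\bibitem[DWW07]{dww2} X. Dai, X. Wang, G. Wei, {\em On the stability of
K\"ahler-Einstein metrics}, arXiv preprint, April 2005; published as
{\em On the variational stability of K\"ahler-Einstein metrics}, Comm.
Anal. Geom. 15 (2007), 669--693. Theorem numbers refer to the preprint.

\bibitem[HN12]{hn} D. Harland, C. N\"olle, {\em Instantons and Killing
spinors}, J. High Energy Phys. (2012), arXiv:1109.3552.

\bibitem[Ko78]{ko78} N. Koiso, {\em Non-deformability of Einstein metrics},
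Osaka J. Math. 15 (1978), 419--433.

\bibitem[Ko83]{ko83} N. Koiso, {\em Einstein metrics and complex
structures}, Invent. Math. 73 (1983), 71--106.

\bibitem[LM89]{LM} H. B. Lawson, M.-L. Michelsohn, {\em Spin geometry},
Princeton University Press, Princeton, NJ, 1989.

\bibitem[Mo97]{mo} A. Moroianu, {\em Parallel and Killing spinors on
Spin$^c$ manifolds}, Comm. Math. Phys. 187 (1997), 417--427.

\bibitem[SS25]{ss} P. Schwahn, U. Semmelmann, {\em Einstein metrics, their
moduli spaces and stability}, arXiv:2507.18463.

\bibitem[SW10]{sw} U. Semmelmann, G. Weingart, {\em The Weitzenb\"ock
machine}, Compos. Math. 146 (2010), 507--540.

\bibitem[Th71]{th} J. A. Thorpe, {\em The zeros of nonnegative curvature
operators}, J. Differential Geom. 5 (1971), 113--125.

\bibitem[Ti00]{tian} G. Tian, {\em Gauge theory and calibrated geometry,
I}, Ann. of Math. 151 (2000), 193--268.

\bibitem[Wa91]{Wa} M. Wang, {\em Preserving parallel spinors under metric
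deformations}, Indiana Univ. Math. J. 40 (1991), 815--844.

\bibitem[Wi26]{wink} M. Wink, {\em A Thorpe trick for the Bochner
technique}, arXiv:2609.11653.

\end{thebibliography}
\end{document}
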